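\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,liminf}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}

\title[Generalized Orlicz potential theory]{Generalized Orlicz Potential Theory:\\ Superharmonic Functions, Renormalized Solutions,\\ and the Exact Double Phase Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the renormalized solutions of $-\DIV\cA(x,\nabla u)=\mu\ge0$ are exactly the superharmonic functions with locally integrable flux. The growth of $\cA$ is governed by a function $G(x,t)$ that satisfies a balance condition in $x$ and no upper growth bound in $t$. If $G$ does not depend on $x$, the balance condition and the integrability are automatic. This removes the $\Delta_2$-condition from the equivalence theorem of Chlebicka, Kim, Li and Zhang.

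For the double phase growth $t^p+a(x)t^q$, the equivalence holds for all $0\le a\in C^{0,\alpha}$ if and only if
\[
q\le p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}\quad\text{and}\quad (q-1)(n-1-p)<(p-1)(n-1+\alpha).
\]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objectives}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $\mu$ be a nonnegative Radon measure. Solutions of
\begin{equation}\label{eq:main}
-\DIV\cA(x,\nabla u)=\mu\quad\text{in }\Omega
\end{equation}
can be defined by comparison, which leads to superharmonic functions, or by a chain rule, which leads to renormalized solutions. Chlebicka, Kim, Li and Zhang \cite{CKLZ} proved that the two notions agree when $\cA(x,\xi)\cdot\xi\approx G(|\xi|)$ and
\begin{equation}\label{eq:old}
pG(t)\le tG'(t)\le qG(t),\qquad 1<p\le q<\infty .
\end{equation}
We remove the upper bound in \eqref{eq:old} and allow $G$ to depend on $x$. For double phase growth we determine all exponents for which the equivalence holds, endpoints included.

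\subsection{Historical remarks}
The potential theory of \eqref{eq:main} with $p$-growth is developed in \cite{HKM,KM92,KM94}, and renormalized solutions with general measures in \cite{DMOP}. Kilpel\"ainen, Kuusi and Tuhola-Kujanp\"a\"a \cite{KKT} proved that the two approaches are locally equivalent. The extension to \eqref{eq:old} in \cite{CKLZ} is the closest result to ours; see also the earlier preprint \cite{LZ} on $(p,q)$-growth. The proofs in \cite{KKT,CKLZ} rest on two-sided Wolff potential estimates.

For doubling generalized Orlicz growth, superharmonic functions were studied in \cite{CZ}, renormalized solutions in \cite{C}, and Wolff potentials in \cite{BK}. Double phase equations with measure data are treated in \cite{Ba,SY}. One difficulty in this setting is that the constant in the weak Harnack inequality depends on a norm of the supersolution \cite{BHHK}. Another is the Lavrentiev phenomenon. Smooth functions are dense in all double phase spaces with $C^{0,\alpha}$ coefficients exactly when $q\le p+\alpha\max\{1,\frac{p-1}{n-1}\}$; see \cite{BGS,HO} for sufficiency and \cite{BDS} for necessity. We show that density does not suffice for the equivalence.

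\subsection{Main results}
Let $G:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and convex in $t$, with $G(x,0)=0$. We write $g$ for its right derivative in $t$ and $\bar g(x,t)=G(x,t)/t$. We always assume that, for some $p>1$ and all $t>0$,
\begin{equation}\label{eq:G}
0<\inf_xG(x,t)\le\sup_xG(x,t)<\infty,\qquad pG(x,t)\le tg(x,t).
\end{equation}
The Carath\'eodory field $\cA$ always satisfies, for $\xi\ne\zeta$,
\begin{equation}\label{eq:A}
(\cA(x,\xi)-\cA(x,\zeta))\cdot(\xi-\zeta)>0,\quad
\cA(x,\xi)\cdot\xi\ge c_1G(x,|\xi|),\quad
|\cA(x,\xi)|\le c_2g(x,|\xi|).
\end{equation}
The \emph{balance condition} asks for $L\ge1$ and $\delta\in(0,1]$ such that, whenever $x,y\in\Omega$, $0<r=|x-y|\le R\le1$ and $t\ge1$,
\begin{equation}\label{B}\tag{B}
\bar g(x,t)\le(R/r)^{n-1}\,\bar g(x,1/R)\quad\Longrightarrow\quad G(x,t)\le G\big(y,L(R/r)^{1-\delta}t\big).
\end{equation}
It holds with $L=\delta=1$ if $G$ does not depend on $x$. Its hypothesis forces $t\le r^{-C}$. So it also holds for $\Phi(t^{p(x)})$, where $\Phi$ is any increasing convex function with $\Phi(0)=0$ and $p(\cdot)\ge p$ is bounded and log-H\"older continuous.

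Put $F_v=\cA(x,\nabla v)$ and $e_v=F_v\cdot\nabla v$. A function $v\in W^{1,1}_{\rm loc}$ has \emph{finite energy} if $e_v\in L^1_{\rm loc}$. Such a function is a \emph{supersolution} if $-\DIV F_v\ge0$ in distributions, and a \emph{subsolution} if $-\DIV F_v\le0$. It is \emph{$\cA$-harmonic} if it is continuous and $\DIV F_v=0$.

\begin{definition}
A lower semicontinuous $u:\Omega\to(-\infty,\infty]$, not identically $\infty$ on any component, is \emph{$\cA$-superharmonic} if $h\le u$ in $U$ whenever $U\Subset\Omega$ is open, $h\in C(\overline U)$ is $\cA$-harmonic in $U$, and $h\le u$ on $\partial U$.
\end{definition}

Let $T_k(t)=\max\{-k,\min\{t,k\}\}$. If every $T_k(u)$ has finite energy, we set $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$ and $\nabla u=0$ on $\{|u|=\infty\}$. If moreover $F_u\in L^1_{\rm loc}(\Omega)$, we say that $u$ has \emph{integrable flux}. This is what is needed for the left side of \eqref{eq:main} to be a distribution.

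The capacity $C_G(E)$ is the infimum of $\int_\Omega G(x,\varphi)+G(x,|\nabla\varphi|)$ over all $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ with $0\le\varphi\le1$ and $\varphi=1$ near $E$. It is countably subadditive. Hence $\mu=\mu_0+\mu_s$ in a unique way, where $\mu_0$ vanishes on sets of capacity zero and $\mu_s$ is carried by such a set \cite[Lemma 2.1]{FST}.

\begin{definition}
An a.e.\ finite function $u$ with integrable flux is a \emph{renormalized solution} of \eqref{eq:main} if
\begin{equation}\label{eq:ren}
\int_\Omega F_u\cdot\nabla(h(u)\varphi)\,dx=\int_\Omega h(u)\varphi\,d\mu_0+h(\infty)\int_\Omega\varphi\,d\mu_s
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$ and all $h\in W^{1,\infty}(\R)$ with compactly supported $h'$. In the integral against $\mu_0$, the function $u$ is represented by its approximate lower limit.
\end{definition}

Under \eqref{eq:old} these are the notions of \cite{CKLZ}, since approximate limits then give the quasicontinuous representative.

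\begin{theorem}\label{thm:main}
Assume \eqref{eq:G}, \eqref{eq:A} and \eqref{B}.
\begin{enumerate}[\rm(i)]
\item Every renormalized solution of \eqref{eq:main} with $\mu\ge0$ agrees a.e.\ with an $\cA$-superharmonic function.
\item Let $u$ be $\cA$-superharmonic with integrable flux. Then $\mu=-\DIV F_u$ is a nonnegative Radon measure and $u$ is a renormalized solution of \eqref{eq:main}. Moreover, $C_G(\{u=\infty\})=0$ and $\mu_s=\mu\lfloor_{\{u=\infty\}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:orlicz}
Assume \eqref{eq:G} and \eqref{eq:A}, with $G$ independent of $x$. Then every $\cA$-superharmonic function has integrable flux. Hence $\cA$-superharmonic functions and renormalized solutions with nonnegative data coincide, and $\cA$-polar sets have capacity zero.
\end{theorem}

This is not only a statement about rapidly growing $G$. There are nondoubling functions between $t^p$ and $t^{p+\varepsilon}$, and for them singular measures do occur if $p+\varepsilon\le n$.

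We next consider double phase growth and its model operator,
\begin{equation}\label{eq:dp}
G(x,t)=t^p+a(x)t^q,\qquad \cA_0(x,\xi)=\big(|\xi|^{p-2}+a(x)|\xi|^{q-2}\big)\xi .
\end{equation}

\begin{theorem}\label{thm:dp}
Let $1<p<q<\infty$ and $0<\alpha\le1$. Conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} hold for every $\Omega$, every $0\le a\in C^{0,\alpha}(\overline\Omega)$ and every $\cA$ satisfying \eqref{eq:A} if and only if
\begin{gather}
q\le p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\},\label{eq:r1}\\
(q-1)(n-1-p)<(p-1)(n-1+\alpha).\label{eq:r2}
\end{gather}
Outside this range the equivalence already fails for $\cA_0$. If \eqref{eq:r1} holds and \eqref{eq:r2} does not, then each of {\rm(i)} and {\rm(ii)} has a counterexample.
\end{theorem}

Condition \eqref{eq:r2} does not follow from the usual gap bound $q/p\le1+\alpha/n$: take $n=3$, $\alpha=1$, $p=21/20$ and $q=7/5$.

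Once $G$ depends on $x$, the integrability hypothesis in Theorem~\ref{thm:main}(ii) cannot be dropped, however small the gap is.

\begin{proposition}\label{prop:plane}
For all $1<p<q$ there are a box $\Omega$, a coefficient $0\le a\in C^\infty(\overline\Omega)$ and a positive $\cA_0$-superharmonic function that is infinite on a hyperplane section of $\Omega$ and does not have integrable flux.
\end{proposition}

\begin{remark}
We keep the lower bound $p>1$ in \eqref{eq:G}, and we do not address quasicontinuity. The counterexample to (ii) in the last assertion of Theorem~\ref{thm:dp} uses an operator with measurable coefficients, not $\cA_0$.
\end{remark}

\subsection{Methods}
The positive results use neither Wolff potentials nor balayage. They rest on an estimate on single spheres, Lemma~\ref{lem:sphere}. The idea of fitting radial cutoffs to the solution, so as to work in dimension $n-1$, comes from Bella and Sch\"affner \cite{BS}; see also \cite{HS}.

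\medskip\noindent\textbf{The lower bound.} In Section~\ref{sec3} we run a De Giorgi iteration for the energy per unit height of $u_-$. Its total energy may a priori be infinite.

\medskip\noindent\textbf{The defect in the chain rule.} For a superharmonic function the defect is a measure $\nu$, the limit of the energy per unit height at high levels. In Section~\ref{sec4}, a test function that climbs one dyadic level in each of a sequence of annuli bounds $\nu$ by the energy at a fixed level. Differentiation of measures then gives $\nu(\{u<\infty\})=0$.

\medskip\noindent\textbf{Thin conductors.} When \eqref{eq:r2} fails, a thin tube of $q$-phase can carry flux over a fixed distance. This is reminiscent of the anisotropic examples of Giaquinta and Marcellini \cite{Gi,Ma}. In Section~\ref{sec5}, a sequence of such tubes disproves (i), and a tree of them disproves (ii).

\section{Preliminaries}\label{sec2}

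We assume \eqref{B} until the end of Section~\ref{sec4}. Sections~\ref{sec21}--\ref{sec23} use only its case $R=r$, namely
\begin{equation}\label{eq:A1}
G(x,t)\le G(y,Lt)\quad\text{for }1\le t\le1/|x-y|.
\end{equation}

\subsection{Growth functions and test functions}\label{sec21}
By \eqref{eq:G}, $G(x,\lambda t)\ge\lambda^pG(x,t)$ for $\lambda\ge1$. Therefore
\begin{equation}\label{eq:xi}
|\xi|^s\le t^s\Big(1+\frac{G(x,|\xi|)}{G(x,t)}\Big)\qquad(t>0,\ 1\le s\le p).
\end{equation}
There is also $C_*=C_*(c_1,c_2)\ge1$ such that
\begin{equation}\label{eq:Y}
t|\cA(x,\xi)|\le C_*\big(\cA(x,\xi)\cdot\xi+G(x,t)\big)\qquad(t\ge0).
\end{equation}
Indeed, let $\zeta$ have length $t/2$ and the direction of $\cA(x,\xi)$. Monotonicity gives
\[
\tfrac t2|\cA(x,\xi)|\le\cA(x,\xi)\cdot\xi+c_2g(x,t/2)(|\xi|+t/2).
\]
Now use $g(x,t/2)\le2\bar g(x,t)$ and $\bar g(x,t)|\xi|\le G(x,t)+G(x,|\xi|)$.

Call $\varphi\in W^{1,1}(\R^n)$ \emph{admissible} if it is bounded, has compact support in $\Omega$, and $G(x,\lambda|\nabla\varphi|)\in L^1(\Omega)$ for some $\lambda>0$. Let $\varphi_\varepsilon$ be its mollification. If $\varphi$ vanishes outside a ball $D=B_r(z)\Subset\Omega$, we may instead compose the mollification with $x\mapsto z+(1+2\varepsilon/r)(x-z)$, so that $\varphi_\varepsilon\in C_c^\infty(D)$. As in \cite{BGS}, boundedness is what makes \eqref{eq:A1} sufficient for approximation.

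\begin{lemma}\label{lem:test}
Let $\varphi$ be admissible, and let $e_v$ be integrable over a set outside which $\varphi$ and the $\varphi_\varepsilon$ vanish. Then $\int F_v\cdot\nabla\varphi_\varepsilon\to\int F_v\cdot\nabla\varphi$.
\end{lemma}

\begin{proof}
After multiplying $\varphi$ by a small constant, $G(x,|\nabla\varphi|)\in L^1$ and $|\nabla\varphi_\varepsilon|\le1/(3\varepsilon)$. Also $|\nabla\varphi_\varepsilon(x)|\le C_n\fint_{B_{3\varepsilon}(x)}|\nabla\varphi|$ with $C_n\ge1$. Put $t=|\nabla\varphi_\varepsilon(x)|/(2C_nL)$. If $t\ge1$, then \eqref{eq:xi} and \eqref{eq:A1} give
\[
2Lt\le\fint_{B_{3\varepsilon}(x)}|\nabla\varphi|\le Lt\Big(1+\frac1{G(x,t)}\fint_{B_{3\varepsilon}(x)}G(y,|\nabla\varphi|)\,dy\Big).
\]
So in all cases $G(x,t)\le C+\fint_{B_{3\varepsilon}(x)}G(y,|\nabla\varphi|)\,dy$. By \eqref{eq:Y}, the functions $|F_v||\nabla\varphi_\varepsilon|$ are equi-integrable, and Vitali's theorem applies.
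\end{proof}

From now on we use admissible test functions without comment.

\subsection{Bounded supersolutions}
Without doubling we use cutoffs additively rather than multiplicatively.

\begin{lemma}\label{lem:cacc}
Let $v$ be a bounded supersolution in a ball $B$, and let $\eta$ be Lipschitz with $\eta\le v$ near $\partial B$. Put $E=B\cap\{v<\eta\}$. Then
\begin{equation}\label{eq:cacc}
\int_Ee_v\le\int_EG(x,2C_*|\nabla\eta|).
\end{equation}
If $T>0$ and $G(x,2C_*\|\nabla\eta\|_\infty)\le G(y,T)$ for all $x,y\in B$, then
\begin{equation}\label{eq:dg}
\int_E|\nabla v|^p\le CT^p|E|,\qquad \esssup_B(\eta-v)\le CT|E|^{1/n}.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $(\eta-v)_+$ gives $\int_Ee_v\le\int_E|F_v||\nabla\eta|$. Then \eqref{eq:Y} with $t=2C_*|\nabla\eta|$ yields \eqref{eq:cacc}, and \eqref{eq:xi} yields the first part of \eqref{eq:dg}. Apply that part to $\eta-k$ for $k\ge0$. By the Sobolev inequality, $I(k)=\int_B(\eta-v-k)_+$ satisfies $I\le CT(-I')^{1+1/n}$ and $I(0)\le CT|E|^{1+1/n}$. Integration shows that $I(k)=0$ for $k\ge CT|E|^{1/n}$.
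\end{proof}

We write $v_*(x)=\essliminf_{y\to x}v(y)$.

\begin{lemma}\label{lem:ap}
A locally bounded supersolution $v$ has approximate limit $v_*(x_0)$ at every point $x_0$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $v_*(0)=0$. Fix $0<k\le1/(24C_*)$. For small $R$ we have $v\ge-k$ in $B_{2R}$. Take $\eta=k$ on $B_R$ and $\eta=-k$ near $\partial B_{2R}$, with $|\nabla\eta|\le3k/R$. By \eqref{eq:A1}, Lemma~\ref{lem:cacc} applies with $T=Ck/R$. Using it also with $R/2$ in place of $R$, we get
\begin{equation}\label{eq:two}
\fint_{B_R}|\nabla\min\{v,k\}|^p\le C\frac{k^p}{R^p},\qquad
\esssup_{B_{R/2}}(k-v)\le C\frac kR|B_R\cap\{v<k\}|^{1/n},
\end{equation}
with $C$ independent of $k$.

Suppose the lemma fails. Then there are $k_1\le1/(24C_*)$ and $R_i\to0$ such that $\min\{v(R_i\,\cdot),k_1\}$ converges in $L^p(B_1)$ to some $V\ge0$ with $V\not\equiv0$. By \eqref{eq:two}, $\min\{V/k,1\}$ stays bounded in $W^{1,p}(B_1)$ as $k\to0$. Hence $\chi_{\{V>0\}}\in W^{1,p}(B_1)$, so $V>0$ a.e. Choose $k<k_1$ with $|\{V\le k\}|$ small. The second part of \eqref{eq:two} gives $v\ge k/2$ in $B_{R_i/2}$ for large $i$, which contradicts $v_*(0)=0$.
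\end{proof}

The next lemma is a variant of the truncation argument of Boccardo and Murat \cite{BM}.

\begin{lemma}\label{lem:comp}
Let $v_j$ be uniformly bounded in a ball $D$, with $v_j\to v$ a.e.\ and $\sup_j\int_De_{v_j}<\infty$. Let $\zeta$ be positive, bounded and continuous in $D$. Suppose that there are Lipschitz functions $w$, with $|\{w\neq v\}|$ arbitrarily small, such that
\[
\limsup_{\varepsilon\to0}\limsup_{j\to\infty}\int_D\zeta F_{v_j}\cdot\nabla T_\varepsilon(v_j-w)\le0 .
\]
Then $F_{v_j}\to F_v$ in $L^1(D)$ and $\int_De_v\le\liminf_j\int_De_{v_j}$.
\end{lemma}

\begin{proof}
Put $\Delta_j=(F_{v_j}-F_w)\cdot\nabla(v_j-w)\ge0$. Since $v_j\rightharpoonup v$ in $W^{1,p}(D)$ and $F_w$ is bounded,
\[
\lim_{\varepsilon\to0}\limsup_{j\to\infty}\int_{\{|v_j-w|<\varepsilon\}}\zeta\Delta_j=0.
\]
Thus $\Delta_j\to0$ in measure on $\{v=w\}$. The function $\xi\mapsto(\cA(x,\xi)-\cA(x,\xi_0))\cdot(\xi-\xi_0)$ increases along rays from $\xi_0$ and has a positive minimum on each sphere about $\xi_0$. So $\nabla v_j\to\nabla v$ in measure on $\{v=w\}$, and hence on $D$. The fields $F_{v_j}$ are equi-integrable by \eqref{eq:Y}. Apply Vitali's theorem and Fatou's lemma.
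\end{proof}

\subsection{Obstacle problems and $\cA$-superharmonic functions}\label{sec23}
We follow the scheme of \cite[Chapter 7]{HKM}. A gradient constraint takes the place of reflexivity.

\begin{lemma}\label{lem:obs}
Let $D\Subset\Omega$ be a ball and let $\psi$ be Lipschitz on $\R^n$. There is a supersolution $v\in C(\overline D)$ in $D$, with $v\ge\psi$ and $v=\psi$ on $\partial D$, that is $\cA$-harmonic in $\{v>\psi\}$.
\end{lemma}

\begin{proof}
For large $N$, let $K_N$ be the set of $N$-Lipschitz functions $w\ge\psi$ on $\overline D$ with $w=\psi$ on $\partial D$. It is closed, bounded and convex in $W^{1,2}(D)$, and the operator is monotone and continuous on it. By the Hartman--Stampacchia theorem \cite[Chapter III]{KS}, there is $v_N\in K_N$ with $\int_DF_{v_N}\cdot\nabla(w-v_N)\ge0$ for all $w\in K_N$.

The choices $w=\min\{v_N,\max_{\overline D}\psi\}$ and $w=\psi$ bound $v_N$ and $\int_De_{v_N}$. So a subsequence converges a.e.\ to some $v\in\psi+W_0^{1,p}(D)$ with $v\ge\psi$. By Lipschitz approximation in the sense of Lusin, $\bigcup_MK_M$ contains functions $w$ with $|\{w\ne v\}|$ arbitrarily small. For $w\in K_M$ and $N\ge M$ we have $v_N-T_\varepsilon(v_N-w)\in K_N$. Hence Lemma~\ref{lem:comp} applies with $\zeta=1$, and
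\[
\int_DF_v\cdot\nabla(w-v)\ge0\quad\text{for all }w\in\textstyle\bigcup_MK_M.
\]
By Lemma~\ref{lem:test}, this holds whenever $w-\psi\ge0$ is admissible and vanishes outside $D$. In particular $v$ is a supersolution. We take $v=v_*$ in $D$ and $v=\psi$ elsewhere.

Let $c\in\R$ and $\varphi\in C_c^\infty(\Omega\cap\{\psi<c\})$ with $0\le\varphi\le1$. Choose $w=v-\varphi\min\{(v-c)_+,\varepsilon\}$, divide by $\varepsilon$ and let $\varepsilon\to0$. This shows that $\max\{v,c\}$ is a subsolution in $\Omega\cap\{\psi<c\}$. By Lemma~\ref{lem:ap} for the field $-\cA(x,-\xi)$, it has everywhere in this set an approximate limit, equal to its essential upper limit.

If $x_0\in\overline D$ and $c>v(x_0)$, that limit is $c$. This follows from Lemma~\ref{lem:ap} if $x_0\in D$, and from $v=\psi$ outside $D$ if $x_0\in\partial D$. So $v$ is upper semicontinuous, hence continuous. Near a point where $v>\psi$ we choose $c$ between them and find that $v$ is also a subsolution.
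\end{proof}

\begin{proposition}\label{prop:char}
Let $u:\Omega\to(-\infty,\infty]$ be measurable and not identically $\infty$ on any component. Then $u$ is $\cA$-superharmonic if and only if $u=u_*$ everywhere and $u_k=\min\{u,k\}$ is a supersolution for all large $k$.
\end{proposition}

\begin{proof}
Assume the latter conditions. Let $h$ be a comparison function in $U$, and let $k>\max h$ be large. Test the equation for $h$ and the inequality for $u_k$ with $(h-u_k-\varepsilon)_+$, which has compact support in $U$. Strict monotonicity gives $h\le u$ a.e., hence everywhere.

Conversely, let $u$ be $\cA$-superharmonic. Constants are $\cA$-superharmonic by the first part, hence so is every $u_k$. On a ball $D\Subset\Omega$, take Lipschitz functions $\psi_j$ increasing to $u_k$ on $\overline D$, and let $v_j$ be given by Lemma~\ref{lem:obs}. Comparison in $\{v_j>\psi_j\}$ gives $\psi_j\le v_j\le u_k$, so $v_j\to u_k$.

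On each ball $D'\Subset D$ the energies of $v_j$ are bounded, by \eqref{eq:cacc}. Let $\zeta=\dist(\cdot,\R^n\setminus D')$. Testing with $\zeta(\varepsilon-T_\varepsilon(v_j-w))$ verifies the inequality in Lemma~\ref{lem:comp} for every Lipschitz $w$. Thus $u_k$ is a supersolution.

Finally, suppose that $u_k>c$ a.e.\ in a ball $B\Subset D$ about $x_0$. Fix a Lipschitz $\eta\le c$ with $\eta(x_0)=c$ and $\eta\le\psi_1$ near $\partial B$. Since $|B\cap\{v_j<\eta\}|\to0$, \eqref{eq:dg} gives $u_k(x_0)\ge\liminf_jv_j(x_0)\ge c$. Hence $u\ge u_*$. The reverse inequality is lower semicontinuity.
\end{proof}

\subsection{Rescaling and estimates on spheres}\label{sec24}
Let $B\Subset\Omega$ be a ball with center $x_0$ and diameter $R\le1/L$. Put $X(x)=x_0+Rx/6$ and $s=\inf_BG(\cdot,1/R)$. To \emph{normalize} on $B$ is to replace $u$, $G$ and $\cA$ by
\[
6u(X(x)),\qquad s^{-1}G(X(x),t/R),\qquad (Rs)^{-1}\cA(X(x),\xi/R)\qquad(x\in B_3).
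\]
This preserves $p,c_1,c_2$ and the notions of supersolution and superharmonicity. In the normalized setting, constants depend only on $n,p,c_1,c_2,L,\delta$. For distinct $x,y\in B_3$, $t\ge1$ and $\xi\in\R^n$ we have
\begin{gather}
G(x,1/L)\le1\le G(x,1),\label{eq:N1}\\
|\xi|\le C|x-y|^{\delta-1}\Big(t+G(y,|\xi|)\Big(\frac1{\bar g(x,t)}+|x-y|^{n-1}\Big)\Big).\label{eq:N2}
\end{gather}
The first line follows from \eqref{eq:A1}. For the second, let $r=|x-y|$ and $\Lambda=L(6/r)^{1-\delta}$. Choose $t'\in[1,t]$ with
\[
\bar g(x,t')=\min\{\bar g(x,t),(6/r)^{n-1}\bar g(x,1)\}.
\]
Then $G(x,t')\le G(y,\Lambda t')$ by \eqref{B}. So \eqref{eq:xi} gives $|\xi|\le\Lambda t'+\Lambda G(y,|\xi|)/\bar g(x,t')$, and \eqref{eq:N2} follows because $\bar g(x,1)\ge1$.

Write $S_\rho=\partial B_\rho$ and $\beta=\delta/(n-1)$. Measures and integrals on $S_\rho$ refer to surface measure.

\begin{lemma}\label{lem:sphere}
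In the normalized setting, let all truncations of $w$ belong to $W^{1,1}_{\rm loc}(B_3)$, and let $e\ge c_1G(x,|\nabla w|)$. Let $k\in\R$ and $d>0$.
\begin{enumerate}[\rm(i)]
\item If $1\le\rho\le2$ and $V=|B_\rho\cap\{w>k\}|\le|B_1|/2$, then
\[
d^p|B_\rho\cap\{w>k+d\}|\le CV^{p/n}\Big(V+\int_{B_\rho\cap\{k<w<k+d\}}e\Big).
\]
\item There is $c_0>0$ such that the following holds for a.e.\ $\rho\in(1,2)$. If $\tau\ge1$, $\theta>0$, $E\ge0$ and
\[
|S_\rho\cap\{w>k\}|\le\theta,\qquad\int_{S_\rho\cap\{k<w<k+d\}}e\le Ed,\qquad\theta^\beta(1+\tau/d+E)\le c_0,
\]
then $\int_{S_\rho\cap\{w>k+d\}}\bar g(x,\tau)\le C\theta^\beta E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\min\{(w-k)_+,d\}$. Part (i) follows from the Sobolev--Poincar\'e inequality $\|v\|_p\le CV^{1/n}\|\nabla v\|_p$ on $B_\rho$ and from \eqref{eq:xi} with $t=1$.

For (ii), we may assume that $v\in W^{1,1}(S_\rho)$, with tangential gradient bounded by $|\nabla v|$. Choose $r=C\theta^{1/(n-1)}\le1$ so that every cap $\Sigma_x=S_\rho\cap B_r(x)$, $x\in S_\rho$, has measure at least $2\theta$. Then $v$ vanishes on half of each cap. By the pointwise Poincar\'e inequality \cite[Lemma 7.16]{GT}, for a.e.\ $x\in S_\rho$ with $w(x)>k+d$,
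\[
d\le C\int_{\Sigma_x}|\nabla v(y)|\,|x-y|^{2-n}\,dy .
\]
Inserting \eqref{eq:N2} with $t=\tau$ gives
\[
d\le Cr^\delta\tau+Cr^\delta Ed+\frac C{\bar g(x,\tau)}\int_{\Sigma_x}\frac{G(y,|\nabla v|)}{|x-y|^{n-1-\delta}}\,dy .
\]
If $c_0$ is small, the first two terms add up to at most $d/2$. Multiply by $\bar g(x,\tau)/d$ and integrate in $x$. The result is at most $Cr^\delta E$.
\end{proof}

For a set $I\subset(1,2)$ of positive measure we use the cutoff $\eta_I(x)=|I\cap(|x|,\infty)|/|I|$. It satisfies
\begin{equation}\label{eq:eta}
|\nabla\eta_I|\le\frac1{|I|},\qquad\int f|\nabla\eta_I|\,dx=\fint_I\Big(\int_{S_\rho}f\Big)d\rho\quad\text{for }f\ge0.
\end{equation}

\section{Renormalized solutions are superharmonic}\label{sec3}

Let $u$ be a renormalized solution with $\mu\ge0$, and write $w=-u$, $F=F_u$, $e=e_u$. For $0\le l<l'$, take $h(t)=-\min\{(-t-l)_+,l'-l\}$ in \eqref{eq:ren}. Since $h\le0$ and $h(\infty)=0$, we obtain
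\begin{equation}\label{eq:sub}
\frac1{l'-l}\int_{\{l<w<l'\}}e\,\eta\le\int_{\{w>l\}}|F||\nabla\eta|
\end{equation}
for every compactly supported Lipschitz $\eta\ge0$. Normalization preserves this inequality.

\begin{proposition}\label{prop:below}
The function $u$ is locally essentially bounded below.
\end{proposition}

\begin{proof}
Normalize on a small ball. For $1\le\rho\le2$ and $k\ge0$ put
\[
Y(\rho,k)=|B_\rho\cap\{w>k\}|+\sup_{k\le l<l'}\frac1{l'-l}\int_{B_\rho\cap\{l<w<l'\}}e .
\]
By \eqref{eq:sub}, $Y(2,k)\to0$ as $k\to\infty$. Let $\beta'=\min\{\beta,p/n\}$. We claim that there are $C$ and $N$ such that, for $1\le\rho-\ell<\rho\le2$ and $Y=Y(\rho,k)$,
\begin{equation}\label{eq:iter}
Y\le\ell^N/C\quad\Longrightarrow\quad Y(\rho-\ell,k+2\ell)\le C\ell^{-N}Y^{1+\beta'}.
\end{equation}

We may assume $Y>0$. Let $d_j=2^j\ell$ for $j\ge0$. Lemma~\ref{lem:sphere}(i) gives
\begin{equation}\label{eq:vol}
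|B_\rho\cap\{w>k+d_j\}|\le C\ell^{-p}2^{-j(p-1)}Y^{1+p/n}.
\end{equation}
By Chebyshev's inequality there is $I\subset(\rho-\ell,\rho)$ with $|I|\ge\ell/2$ such that, for all $r\in I$ and all $j$,
\begin{align*}
|S_r\cap\{w>k+d_j\}|&\le\theta_j:=C(j+1)^2\ell^{-p-1}2^{-j(p-1)}Y,\\
\frac1{d_j}\int_{S_r\cap\{k+d_j<w\le k+4d_j\}}e&\le E_j:=C(j+1)^2Y/\ell .
\end{align*}
Put $\tau_j=\frac12c_0d_j\theta_j^{-\beta}$. If $Y\le\ell^N/C$ with $N$ and $C$ large, then $\tau_j\ge1$ and $\theta_j^\beta(1+E_j)\le c_0/2$ for all $j$. By \eqref{eq:Y} and Lemma~\ref{lem:sphere}(ii), for a.e.\ $r\in I$,
\[
\int_{S_r\cap\{k+2d_j<w\le k+4d_j\}}|F|\le C_*\frac{E_jd_j}{\tau_j}+C_*\int_{S_r\cap\{w>k+2d_j\}}\bar g(x,\tau_j)\le C\theta_j^\beta E_j .
\]
Summing over $j$ gives $\int_{S_r\cap\{w>k+2\ell\}}|F|\le C\ell^{-N}Y^{1+\beta}$. Now \eqref{eq:iter} follows from \eqref{eq:sub} with $\eta=\eta_I$, together with \eqref{eq:eta} and \eqref{eq:vol}.

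Take $\rho_i=1+2^{-i}$ and $k_{i+1}=k_i+2^{-i}$, with $k_0$ large. Induction in \eqref{eq:iter} gives $Y(\rho_i,k_i)\le2^{-Ni/\beta'}Y(2,k_0)$. The smallness condition persists because $\beta'\le1$. Hence $w\le k_0+2$ a.e.\ in $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{prop:below}, $\min\{u,k\}$ is locally bounded and has finite energy. Take $h(t)=\min\{(k-t)_+/\varepsilon,1\}$ and $\varphi\ge0$ in \eqref{eq:ren}. As $h\ge0\ge h'$, we get $\int h(u)F\cdot\nabla\varphi\ge0$. Letting $\varepsilon\to0$ shows that $\min\{u,k\}$ is a supersolution. By Lemma~\ref{lem:ap}, $u_*=u$ a.e. By Proposition~\ref{prop:char}, $u_*$ is $\cA$-superharmonic.
\end{proof}

\section{Superharmonic functions with integrable flux are renormalized}\label{sec4}

In this section $u$ is $\cA$-superharmonic, $F=F_u$ and $e=e_u$.

\subsection{Energy at high levels}
Let $d_j=2^j/(32C_*L)$. If $u\ge0$ in the normalized setting, then
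\begin{equation}\label{eq:low}
\int_{B_2\cap\{u<d_3\}}e\le|B_3|.
\end{equation}
This follows from \eqref{eq:N1} and \eqref{eq:cacc}, applied to $\min\{u,d_3\}$ with $\eta=d_3$ on $B_2$, $\eta=0$ outside $B_{5/2}$ and $|\nabla\eta|\le2d_3$.

\begin{proposition}\label{prop:key}
There is $\theta_0>0$ with the following property. In the normalized setting, let $u\ge0$ and $|B_2\cap\{u>d_0\}|\le\theta_0$. Then, for all $j\ge1$,
\[
\frac1{d_j}\int_{B_1\cap\{d_j<u<d_{j+1}\}}e\le C\int_{B_2\cap\{d_0<u<d_3\}}e,\qquad|B_1\cap\{u>d_j\}|\le C2^{-j(p-1)} .
\]
\end{proposition}

\begin{proof}
Let $r_0=r_1=2$ and $r_j=1+2/j$ for $j\ge2$, so that $r_j-r_{j+1}\ge j^{-2}$ for $j\ge2$. Put
\[
m_j=\int_{B_{r_j}\cap\{d_j<u<d_{j+1}\}}\frac eu,\qquad m=m_0+m_1+m_2 .
\]
By \eqref{eq:low}, $m\le C$. We prove $m_j\le3m$ by induction. Suppose this holds for all indices up to some $j\ge2$.

For $2\le i\le j$, Lemma~\ref{lem:sphere}(i) with $k=d=d_{i-2}$ gives
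\begin{equation}\label{eq:vol2}
|B_{r_i}\cap\{u>d_{i-1}\}|\le C\theta_0^{p/n}2^{-i(p-1)}.
\end{equation}
Hence there is $I_i\subset(r_{i+1},r_i)$ with $|I_i|\ge1/(2i^2)$ such that, for $\rho\in I_i$,
\[
|S_\rho\cap\{u>d_{i-1}\}|\le\theta_i:=Ci^2\theta_0^{p/n}2^{-i(p-1)},\qquad\int_{S_\rho\cap\{d_{i-1}<u<d_i\}}e\le Ci^2md_{i-1}.
\]
Let $\eta_i=\eta_{I_i}$ and $\tau_i=1+4C_*i^2d_{i+2}$, so that $\tau_i/d_{i-1}\le Ci^2$. If $\theta_0$ is small, independently of $i$ and $j$, then Lemma~\ref{lem:sphere}(ii) applies with $k=d=d_{i-1}$. With \eqref{eq:eta} it gives
\begin{equation}\label{eq:side}
\int_{\{u>d_i\}}\bar g(x,\tau_i)|\nabla\eta_i|\le Ci^2\theta_i^\beta m .
\end{equation}

Put $z=\log_2(u/d_0)$, $\psi=2+\sum_{i=2}^j\eta_i$ and $H(t)=\min\{t_+,1\}$. The function $H(z-2)-H(z-\psi)$ is nonnegative and admissible, and it vanishes outside $B_2\cap\{d_2<u<d_{j+2}\}$. We use it to test the supersolution $\min\{u,d_{j+2}\}$. With $Z=B_2\cap\{0<z-\psi<1\}$, the result is
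\[
\int_Z\frac eu\le m_2+\sum_{i=2}^j\int_Z|F||\nabla\eta_i| .
\]
In $B_{r_i}\setminus B_{r_{i+1}}$ we have $i\le\psi\le i+1$, so $d_i<u<d_{i+2}$ on this part of $Z$. There \eqref{eq:Y} gives
\[
|F||\nabla\eta_i|\le\frac e{2u}+C_*\bar g(x,\tau_i)|\nabla\eta_i| .
\]
The annuli are disjoint, so the first term can be absorbed. Since $\psi=j+1$ in $B_{r_{j+1}}$, \eqref{eq:side} yields
\[
m_{j+1}\le\int_Z\frac eu\le2m_2+Cm\sum_{i\ge2}i^2\theta_i^\beta\le3m
\]
for small $\theta_0$. This proves the first assertion, and \eqref{eq:vol2} gives the second.
\end{proof}

\subsection{The Riesz measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
\emph{Step 1: the chain rule with a defect.} Let $\mu_l\ge0$ be the measure $-\DIV F_{\min\{u,l\}}$. Let $h\in W^{1,\infty}(\R)$ vanish on $[k,\infty)$, and let $\varphi\in C_c^\infty(\Omega)$. By Lemma~\ref{lem:ap} and Proposition~\ref{prop:char}, the mollifications of $h(u)\varphi$ converge to it boundedly and everywhere. So Lemma~\ref{lem:test} gives
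\[
\int F\cdot\nabla(h(u)\varphi)=\int h(u)\varphi\,d\mu_l\quad\text{for }l\ge k.
\]
Thus $\mu_l\lfloor_{\{u<k\}}$ does not depend on $l\ge k$. As $k\to\infty$ these measures increase to a measure $\lambda$ carried by $\{u<\infty\}$, and
\begin{equation}\label{eq:chain}
\int F\cdot\nabla(h(u)\varphi)=\int h(u)\varphi\,d\lambda .
\end{equation}
Fix $c\in\R$. Let $h$ be $1$ below $c+k$, be $0$ above $c+2k$, and be affine in between. Letting $k\to\infty$ in \eqref{eq:chain} shows that $\mu=-\DIV F$ is a Radon measure with $\mu\ge\lambda$, and that
\begin{equation}\label{eq:nu}
\frac1k\,e\,\chi_{\{c+k<u<c+2k\}}\,dx\rightharpoonup\nu:=\mu-\lambda .
\end{equation}
By writing $h=(h-h(\infty))+h(\infty)$, we obtain \eqref{eq:ren} with $\lambda,\nu$ in place of $\mu_0,\mu_s$.

The choice $h(t)=1-\min\{t_+/k,1\}$ in \eqref{eq:chain} gives
\begin{equation}\label{eq:lin}
\int_{K\cap\{0<u<k\}}e\le C_Kk\quad\text{for every compact }K\subset\Omega.
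\end{equation}
So $\nabla\min\{u_+/k,1\}\to0$ in $L^p_{\rm loc}$, and $\chi_{\{u=\infty\}}$ is a.e.\ constant on each component. Since $u=u_*$, it follows that $u<\infty$ a.e.

\emph{Step 2: $\nu(\{u<\infty\})=0$.} It suffices to show that $E_c=\{c<u<c+d_0/6\}$ is $\nu$-null for each rational $c$. Let $\sigma$ be the Radon measure $e\,\chi_{\{c+d_0/6<u<c+d_3/6\}}\,dx$. Then $\sigma(E_c)=0$.

If $x_0\in E_c$, then $u>c$ near $x_0$, and $\{u>c+d_0/6\}$ has density zero at $x_0$ by Lemma~\ref{lem:ap}. So for small $r$ Proposition~\ref{prop:key} applies to $u-c$, normalized on $B_{3r}(x_0)$. Together with \eqref{eq:nu} it gives
\[
\nu(B_r(x_0))\le C\sigma(B_{2r}(x_0)).
\]
By the Besicovitch differentiation theorem, the right side is $o(\nu(B_{2r}(x_0)))$ for $\nu$-a.e.\ $x_0\in E_c$. At such points $\nu(B_r(x_0))=o(r^n)$. For any Radon measure this happens only on a null set, so $\nu(E_c)=0$.

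\emph{Step 3: capacities.} Let $\zeta\in C_c^\infty(\Omega)$, with $0\le\zeta\le1$, equal $1$ near a compact set $K$. Then $\varphi_k=\min\{\zeta,u_+/k\}$ equals $1$ near $K\cap\{u=\infty\}$, and $\varphi_k\to0$ a.e. By \eqref{eq:lin},
\[
\int G(x,|\nabla\varphi_k|)\le Ck^{1-p}+C|\{0<k\zeta\le u\}|\to0 .
\]
Hence $C_G(\{u=\infty\})=0$.

Now suppose $C_G(K)=0$, and take a minimizing sequence $\psi_j$ for $C_G(K)$. Put $v=\min\{u,l\}$. By Lemma~\ref{lem:test}, $\mu_l(K)\le\int F_v\cdot\nabla(\zeta\psi_j)$. The integrands tend to zero in measure, and they are equi-integrable by \eqref{eq:Y}. So $\mu_l(K)=0$, and $\lambda$ vanishes on sets of capacity zero. With Step 2 this gives $\lambda=\mu_0$ and $\nu=\mu_s=\mu\lfloor_{\{u=\infty\}}$.
\end{proof}

\subsection{Growth functions independent of $x$}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
Fix a small ball, and add a constant so that $u\ge0$ on it. For $k>0$, the function $u/k$ is superharmonic for $k\cA(x,k\xi)$. This field has growth function $G(kt)$, with the same $p,c_1,c_2$ and with $L=\delta=1$. So after normalization \eqref{eq:low} holds uniformly in $k$. Letting $k\to\infty$ and using \eqref{eq:xi}, we find $\chi_{\{u=\infty\}}\in W^{1,p}_{\rm loc}$. As before, $u<\infty$ a.e. Proposition~\ref{prop:key} therefore applies to the normalized $u/k$ for large $k$. We call this function $u$ again.

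We have $|B_1\cap\{u>d_j\}|\le\frac12|B_{\rho_j}|$ with $\rho_j=C2^{-j(p-1)/n}$. Let $D_j=B_1\cap\{d_j<u<d_{j+1}\}$, so that $\int_{D_j}e\le Cd_j$. For large $j$, any $\tau>0$ and a.e.\ $x\in B_{1/2}\cap\{u>d_{j+1}\}$, the pointwise Poincar\'e inequality and \eqref{eq:xi} give
\[
d_j\le C\int_{D_j\cap B_{\rho_j}(x)}\frac{|\nabla u|\,dy}{|x-y|^{n-1}}\le C\rho_j\tau+\frac C{\bar g(\tau)}\int_{D_j\cap B_{\rho_j}(x)}\frac{e\,dy}{|x-y|^{n-1}} .
\]
Take $\tau=d_j/(2C\rho_j)$ and integrate in $x$. This gives $\bar g(\tau)|B_{1/2}\cap\{u>d_{j+1}\}|\le C\rho_j$. By \eqref{eq:Y}, $\int_{B_{1/2}\cap D_{j+1}}|F|\le C\rho_j$, which is summable. So $u$ has integrable flux, and the other assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\section{The exact range for double phase growth}\label{sec5}

Here $G$ is given by \eqref{eq:dp}, and $x=(x',x_n)$. Sections~\ref{sec51}--\ref{sec54} together prove Theorem~\ref{thm:dp}.

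\subsection{Sufficiency}\label{sec51}
\emph{The case $q\le p+\alpha$.} Then \eqref{eq:A1} holds, and we show that \eqref{eq:r2} implies \eqref{B}. If $a(x)\le2a(y)$, then $G(x,t)\le G(y,2t)$. Otherwise $a(x)\le Cr^\alpha$. Put $\Lambda=R/r$, $\tau=Rt$ and $b=a(x)R^{p-q}$, so that $b\le C\Lambda^{-\alpha}$. The hypothesis in \eqref{B} gives $b\tau^{q-1}\le C\Lambda^{n-1}$. Hence
\[
a(x)t^{q-p}=b^{\frac{p-1}{q-1}}(b\tau^{q-1})^{\frac{q-p}{q-1}}\le C\Lambda^\kappa,\qquad\kappa=\frac{(n-1)(q-p)-\alpha(p-1)}{q-1}.
\]
Condition \eqref{eq:r2} says exactly that $\kappa<p$. Since $G(x,t)\le C\Lambda^{\kappa_+}t^p$, \eqref{B} holds with $\delta=1-\kappa_+/p$.

\emph{The case $p>n$ and $q\le p+\alpha\frac{p-1}{n-1}$.} Functions of finite energy are now continuous, so Lemma~\ref{lem:ap} is trivial. To replace Lemma~\ref{lem:test} we use the flattening of H\"ast\"o and Ok \cite{HO}, for which we give a short proof.

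Let $\varphi$ be admissible. The image of $|\nabla\varphi|^p\,dx$ under $\varphi$ has a density $f\in L^1(\R)$, because $\nabla\varphi=0$ a.e.\ on preimages of null sets. Put $\varphi^m=\int_0^{\varphi}\chi_{\{f\le m\}}$. Then $\varphi^m\to\varphi$ uniformly, $\nabla\varphi^m\to\nabla\varphi$ a.e., and $|\nabla\varphi^m|\le|\nabla\varphi|$. On every ball,
\[
\int_{B_r}|\nabla\varphi^m|^p\le m\,|\varphi(B_r)\cap\{f\le m\}|=m\osc_{B_r}\varphi^m .
\]
Morrey's inequality then gives $\osc_{B_r}\varphi^m\le C_mr^{(p-n)/(p-1)}$, so $|\nabla(\varphi^m)_\varepsilon|\le C_m\varepsilon^{-(n-1)/(p-1)}$. In the present case \eqref{eq:A1} holds for $1\le t\le|x-y|^{-(n-1)/(p-1)}$. So the proof of Lemma~\ref{lem:test} applies to $\varphi^m$, and a diagonal sequence of the $(\varphi^m)_\varepsilon$ replaces $\varphi_\varepsilon$ everywhere.

Apart from these two lemmas, \eqref{B} entered the proof of Theorem~\ref{thm:main} only through Propositions~\ref{prop:below} and~\ref{prop:key}. Neither is needed now. By \eqref{eq:sub}, \eqref{eq:lin} and Morrey's inequality, the relevant function $\min\{u_\pm,k\}$ has local oscillation $O(k^{1/p})$. So $u$ is locally bounded below in (i), and $u$ is locally bounded in (ii), whence $\nu=0$.

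\subsection{Necessity of \eqref{eq:r1}}\label{sec52}
We first build a Lavrentiev gap with convenient boundary behavior, by a variant of the fractal construction in \cite{BDS}. We then show that it contradicts the equivalence.

If \eqref{eq:r1} fails, we can choose $\kappa_2\in(0,1)$ and then $\kappa_1\in(0,n-1)$ with
\begin{equation}\label{eq:kappa}
(p-1)\kappa_2<\kappa_1<(q-1)\kappa_2-\alpha .
\end{equation}
Let $E_1\subset\R^{n-1}$ and $E_2\subset\R$ be Ahlfors regular Cantor sets of codimensions $\kappa_1$ and $\kappa_2$, within distance $1/100$ of the origin. Let $\lambda_1,\lambda_2$ be their regular probability measures. Put $d_1=\dist(x',E_1)$ and $d_2=\dist(x_n,E_2)$. Then $|\{d_1,d_2\le r\}|\le Cr^{\kappa_1+\kappa_2}$ for $r\le30$. Let $K_\pm$ be the closed unit balls about $(0,\pm5)$, and set
\[
\Omega=B_{20}\setminus(K_+\cup K_-),\quad a=\Lambda\min\{d_2-d_1,10-|x|\}_+^\alpha,\quad J(u)=\int_\Omega\frac{|\nabla u|^p}p+a\frac{|\nabla u|^q}q .
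\]
Fix $\vartheta\in C_c^\infty(B_{20})$ equal to $1$ near $K_+$ and to $0$ near $K_-$. Let $u_1$ minimize $J$ in $\vartheta+W_0^{1,p}(\Omega)$. Let $u_2$ minimize $J$ in the closure of $\vartheta+C_c^\infty(\Omega)$ for the norm $\|\nabla u\|_p+\|a^{1/q}\nabla u\|_q$.

Let $\chi$ be smooth, equal to $0$ below $-1$ and to $1$ above $1$. Put $v(x)=\int\chi((x_n-s)/d_1)\,d\lambda_2(s)$. This function extends to be locally Lipschitz off $E_1\times E_2$, a set that almost every coordinate line misses. Its gradient vanishes where $d_2>d_1$ and is at most $Cd_1^{-\kappa_2}$ elsewhere. So $v\in W^{1,p}(B_{20})$ by \eqref{eq:kappa}. Cutting $v$ off outside $B_{10}$ shows that $J(u_1)$ is bounded independently of $\Lambda$.

On the other hand, each $\varphi\in\vartheta+C_c^\infty(\Omega)$ increases by $1$ along the curves
\[
s\mapsto(y+z\dist(s,E_2),s),\qquad|s|\le5,\quad y\in E_1,\quad|z|<1/100.
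\]
Averaging in $y$ with respect to $\lambda_1$, and in $z$, gives $1\le C\int_Dd_2^{-\kappa_1}|\nabla\varphi|$, where $D=\{d_1\le d_2/100,\ |x_n|\le5\}$. On $D$ we have $a\ge c\Lambda d_2^\alpha$, and $\int_Dd_2^{-(q\kappa_1+\alpha)/(q-1)}<\infty$ by \eqref{eq:kappa}. H\"older's inequality yields $J(\varphi)\ge c\Lambda$. Hence $u_1\ne u_2$ for large $\Lambda$.

Both $u_i$ are renormalized solutions for $\cA_0$ with $\mu=0$, since $h(u_i)\varphi$ is an allowed variation. For $u_2$ this holds because $h(u_2)\varphi$ is a weak limit of compactly supported Lipschitz functions.

Suppose that (i) and (ii) hold. Then $\min\{u_2,u_1+c\}$ has a superharmonic representative with integrable flux, so minus the divergence of that flux is nonnegative. With $z=u_2-u_1$ and $V=F_{u_2}-F_{u_1}$, this reads $\DIV(\chi_{\{z>c\}}V)\ge0$. Integration over $c\in(0,1)$ gives
\[
\omega:=\DIV(T_1(z_+)V)\ge0.
\]
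Near each component of $\partial\Omega$, either $a=0$ or $\inf a>0$. There $z\in W^{1,s}$ has zero trace and $V\in L^{s'}$, with $s=p$ or $s=q$. By Hardy's inequality, testing $\omega$ with cutoffs that tend to $1$ gives $\omega(\Omega)=0$.

The open set $\{a>0\}\cup\operatorname{int}\{a=0\}$ has full measure. In it the ordinary product rule gives $\omega=V\cdot\nabla T_1(z_+)$. Strict monotonicity now forces $z\le0$. By symmetry $u_1=u_2$, a contradiction.

\subsection{A renormalized solution that is unbounded below}\label{sec53}
In this subsection and the next, \eqref{eq:r2} fails. Equivalently,
\[
\gamma:=\frac{n-1-p}{p-1}>0\quad\text{and}\quad\alpha':=\gamma(q-1)-(n-1)\ge\alpha .
\]
We use the following observation twice. Let $\rho\ge0$ be $1$-Lipschitz on a convex set. Let $a$ vanish on $\{\rho=0\}$ and be locally Lipschitz on $\{\rho>0\}$. Then
\begin{equation}\label{eq:hol}
|a|+\rho|\nabla a|\le m\rho^\alpha\quad\Longrightarrow\quad[a]_{C^{0,\alpha}}\le Cm .
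\end{equation}
To see this, use the gradient bound if $|x-y|\le\rho(x)/2$, and the size bound otherwise.

\begin{lemma}\label{lem:horn}
For every $m\in(0,1)$ there are Lipschitz functions $a,w\ge0$ on $\Sigma=\R^{n-1}\times(1,2)$, vanishing for $|x'|\ge m$, such that $w$ is a subsolution for $\cA_0$, $w(0,x_n)\ge1/m$, and
\[
\|a\|_{C^{0,\alpha}}+\int_\Sigma|\cA_0(x,\nabla w)|\le C(n,p,q)\,m .
\]
\end{lemma}

\begin{proof}
We choose $w$ and its flux first, and then define $a$. Below, $\lambda$ is large depending on $m$, and $\varepsilon$ is small depending on $\lambda$. Constants without a subscript depend only on $n,p,q$.

\emph{Coordinates.} Put $r=|x'|$, $\rho=\varepsilon e^{-\lambda x_n}$, $y=r^2/\rho^2$, $z=x_n-\lambda r^2/2$ and $\omega=1+\lambda^2r^2$. The fields
\[
Z=\nabla z=(-\lambda x',1),\qquad Y=\tfrac12\rho^2\nabla y=(x',\lambda r^2)
\]
are orthogonal, and
\begin{equation}\label{eq:YZ}
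|Z|^2=\omega,\quad|Y|^2=r^2\omega,\quad\DIV(\rho^{1-n}Z)=0,\quad\DIV(\rho^{1-n}Y)=(n-1)\omega\rho^{1-n}.
\end{equation}

\emph{The function.} Fix $N\ge\max\{2,1/(q-1)\}$. Fix a smooth nonincreasing $\phi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, such that $\phi^{\gamma/2}$ is Lipschitz. Set
\[
W=\phi(y)e^{2\lambda z}-\int_0^y\frac{\lambda\varepsilon^2\,dt}{(1-t)_+^N+\lambda\varepsilon^2},\qquad
w=\lambda^{-1}\varepsilon^{-\gamma}\big(\max\{W,1\}^{\gamma/2}-1\big).
\]
Then $w(0,x_n)\ge\gamma\varepsilon^{-\gamma}$. We work in $T=\{W>1/2\}$, where $y<2$ and $W\le\phi e^{2\lambda z}\le5W$. Let $D=-\partial_yW>0$. Then
\[
\nabla W=2\rho^{-2}D\,(bZ-Y),\qquad b=\frac{\lambda\rho^2\phi e^{2\lambda z}}D=\frac{\lambda\varepsilon^2e^{-\lambda^2r^2}\phi}D .
\]
In the core $\{y\le1\}$ we have $W>1$ and $b=e^{-\lambda^2r^2}((1-y)^N+\lambda\varepsilon^2)$. In the shell $T\cap\{y>1\}$ we have $D=1+|\phi'|e^{2\lambda z}$, $\phi\ge c_\lambda$ and $b\le\lambda\varepsilon^2$. In both regions $|Z\cdot\nabla b|\le C_\lambda\varepsilon^2$. Moreover,
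\[
Q:=|bZ-Y|=\sqrt{\omega(b^2+r^2)}\quad\text{satisfies}\quad c\rho\le Q\le C .
\]

\emph{The flux.} Let $K=2^{N+1}n$, $J=me^{Kz-ny}$ and $F=\rho^{1-n}J(bZ-Y)$. By \eqref{eq:YZ},
\[
\DIV F=\rho^{1-n}J\big[\omega\,(Kb+2ny-n+1)+Z\cdot\nabla b\big]\ge0\quad\text{in }T,
\]
because $Kb\ge n$ for $y\le1/2$ and $2ny\ge n$ otherwise. Since $F\cdot\nabla W\ge0$, it follows that $\DIV(\chi_{\{W>1\}}F)\ge0$ in $\Sigma$. Also $\int_T|F|\le Cm$ and $|F|\ge cm\rho^{2-n}$.

\emph{The coefficient.} Let $\xi=\lambda^{-1}\varepsilon^{-\gamma}|\nabla(W^{\gamma/2})|$. Then
\[
\xi=\rho^{-\gamma}PQ/b,\qquad P=\gamma e^{-\gamma\lambda x_n}W^{\gamma/2-1}\phi e^{2\lambda z}\approx\phi^{\gamma/2}.
\]
We have $Q/b\le2(1+r/b)$ and $r/b\le C(1+|\phi'|/\phi)/(\lambda\rho)$. Thus $\xi\le C\lambda^{-1}\rho^{-\gamma-1}$. As $(\gamma+1)(p-1)=n-2$, we can fix $\lambda$ so large that $\xi^{p-1}\le|F|$ in $T$. Define
\[
a=\min\{2W-1,1\}\,\big(|F|\xi^{1-q}-\xi^{p-q}\big)\ge0\quad\text{in }T,
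\]
and $a=0$ elsewhere. Then $\cA_0(x,\nabla w)=\chi_{\{W>1\}}F$, so $w$ is a subsolution.

It remains to estimate $a$. We have
\[
\xi^{p-q}\le|F|\xi^{1-q}=J\rho^{\alpha'}P^{1-q}Q\,(b/Q)^{q-1},
\]
and both sides are products of powers of $\rho,J,P,Q,b$. In the core, $P\approx1$, and each of these five functions $f$ satisfies $\rho|\nabla\log f|\le Cb^{-1/N}$. Since $b\le Q$ and $q-1\ge1/N$, we get there
\[
a+\rho|\nabla a|\le Cm\rho^{\alpha'}Q\,(b/Q)^{1/N}b^{-1/N}\le Cm\rho^\alpha .
\]
In the shell, $P\ge c_\lambda$, $Q\le C_\lambda\varepsilon$ and $\rho|\nabla\log f|+\rho|\nabla W|\le C_\lambda$. So there $a+\rho|\nabla a|\le C_\lambda\varepsilon m\rho^{\alpha'}\le m\rho^\alpha$. Now apply \eqref{eq:hol}.
\end{proof}

For $j\ge2$, take $a_j,w_j$ from Lemma~\ref{lem:horn} with $m=4^{-j}$, and translate them by $2^{-j}$ in the direction of $x_1$. Their supports lie in disjoint closed cylinders. In $\Omega=\{|x'|<1,\ 1<x_n<2\}$ put
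\[
a=\sum_ja_j\in C^{0,\alpha}(\overline\Omega),\qquad u=-\sum_jw_j .
\]
Testing with $T_k(w_j)\varphi$, where $0\le\varphi\in C_c^\infty(\Omega)$, gives $\int_{\{w_j<k\}}e_{w_j}\varphi\le Ck4^{-j}\|\nabla\varphi\|_\infty$. Hence every $T_k(u)$ has finite energy, and $u$ has integrable flux.

The measures $\mu_j=\DIV F_{w_j}\ge0$ have a locally finite sum $\mu$. They vanish on sets of capacity zero, since each $F_{w_j}$ is bounded. Each Lipschitz function $-w_j$ satisfies \eqref{eq:ren} with datum $\mu_j$. Summing these identities shows that $u$ is a renormalized solution for $\cA_0$ with datum $\mu$. But $u$ is essentially unbounded below near every point of $\{x'=0\}$. So (i) fails.

\subsection{A superharmonic solution that is not renormalized}\label{sec54}
Assume in addition \eqref{eq:r1}. It now reads $q\le p+\alpha$, so \eqref{eq:A1} and Proposition~\ref{prop:char} are available. For $s>1$ and a bounded measurable $V:\R^n\to\R^{n-1}$, let
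\[
\cA_{s,V}(x,\xi)=\tfrac1s\nabla_\xi\big(|\xi'|^2+(\xi_n+V(x)\cdot\xi')^2\big)^{s/2}.
\]
This is a homogeneous field with $s$-growth. It maps $(0,t)$ to $t^{s-1}(V,1)$ for $t>0$.

We use the following results of Kilpel\"ainen and Mal\'y \cite{KM92,KM94}. For a finite measure $\sigma\ge0$ in a ball $B$, there is a nonnegative $\cA_{p,V}$-superharmonic function $P$ in $B$ with Riesz measure $\sigma$. If $B_3(x)\subset B$, then
\[
C^{-1}\mathbf W(x,1)\le P(x)\le C\inf_{B_1(x)}P+C\,\mathbf W(x,2),\qquad
\mathbf W(x,R)=\int_0^R\Big(\frac{\sigma(B_r(x))}{r^{n-p}}\Big)^{\frac1{p-1}}\frac{dr}r .
\]
Here $C=C(n,p)$ as long as $|V|\le1$.

\emph{The tree.} For $y\in Q=[0,1)^{n-1}$, let $c_y(s)$, $-1\le s<0$, be the piecewise linear path whose value at $s=-2^{-j}$ is the center of the dyadic cube of side $2^{-j}$ containing $y$. These paths are uniformly Lipschitz, and $c_y(s)\to y$ as $s\to0$. Let $\Gamma(s)=\{c_y(s):y\in Q\}$. A ball of radius $|s|$ contains at most $C$ points of $\Gamma(s)$. Put
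\[
d(x)=\dist(x',\Gamma(x_n)),\qquad\sigma=\int_{-1}^0|s|^n\sum_{c\in\Gamma(s)}\delta_{(c,s)}\,ds,\qquad N=\frac n{p-1}.
\]
The measure $\sigma$ is finite. Let $s=x_n\in(-1/2,0)$ and $r\le|s|/2$. Then $\sigma(B_r(x))\le C|s|^nr$. This mass vanishes if $r<d/C$, and it is at least $c|s|^nr$ if $r\ge Cd$. So if $B$ is large and $|V|\le1$, then at points where $d\le c|s|$,
\begin{equation}\label{eq:P}
C_0^{-1}|s|^Nd^{-\gamma}\le P(x)\le C_0|s|^Nd^{-\gamma}+C'|s|^{-N},
\end{equation}
where $C_0=C_0(n,p)\ge1$ does not depend on $V$.

\emph{The function.} Define
\[
t(s)=\exp(|s|^{-N}),\qquad\rho(s)^\gamma=\frac{|s|^N}{2C_0t(s)},\qquad K^\gamma=8C_0^2,
\]
and let $O=\{-s_1<x_n<0,\ d<2K\rho(x_n)\}$ with $s_1$ small. Each component of a horizontal slice of $O$ has diameter at most $CK\rho$. On such a component, with barycenter $b$, put
\[
V_1=-\frac{(p-1)t''}{(n-1)t'}\,(x'-b),
\]
and put $V_1=0$ outside $O$. Since $\rho$ decays faster than any power of $|s|$, we have $|V_1|\le1$ for small $s_1$. Integration slice by slice shows that $(t')^{p-1}(V_1,1)$ is divergence free in $O$. Thus $t(x_n)$ is $\cA_{p,V_1}$-harmonic there.

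Let $P$ be the potential above for $V=V_1$, and let $\Omega=(-1,2)^{n-1}\times(-s_0,s_0)$ with $s_0<s_1$ small. By \eqref{eq:P}, in $\Omega\cap\{x_n<0\}$ we have $P\ge2t$ where $d\le\rho$, and $P<t$ where $K\rho\le d\le2K\rho$. Set
\[
u=\min\{P,t(x_n)\}\ \text{ in }O,\qquad u=P\ \text{ elsewhere}.
\]
Near each point of $\Omega$, the function $\min\{u,k\}$ equals either $\min\{P,t,k\}$ or $\min\{P,k\}$. At $x_n=0$ this holds because $t\to\infty$. By Proposition~\ref{prop:char}, $u$ is $\cA_{p,V_1}$-superharmonic. By Theorem~\ref{thm:orlicz}, it is a renormalized solution for that operator, with some datum $\mu_1\ge0$.

\emph{The second phase.} Let $\chi\ge0$ be smooth, supported in the unit ball of $\R^{n-1}$, with integral $1$. Consider the curves $X_{y,\zeta}(s)=(c_y(s)+\rho(s)\zeta,s)$, and define a vector field $\Phi$ on $\Omega$ by
\[
\int_\Omega\Phi\cdot\Psi\,dx=\int_Q\int\chi(\zeta)\int_{-s_0}^0\Psi(X_{y,\zeta})\cdot X_{y,\zeta}'\,ds\,d\zeta\,dy\qquad(\Psi\in C_c(\Omega;\R^n)).
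\]
Then $\Phi=f\,(V_2,1)\in L^1(\Omega)$ with $V_2$ bounded, where $f=0$ for $x_n\ge0$ and
\[
f(x)=\int_Q\rho^{1-n}\chi\Big(\frac{x'-c_y(x_n)}\rho\Big)dy\quad\text{for }x_n<0 .
\]
Taking $\Psi=\nabla\varphi$ shows that $-\DIV\Phi=\nu$, the surface measure on $Q\times\{0\}$. In the same way, $-\DIV(\chi_{\{x_n<s\}}\Phi)\ge0$ for $s<0$.

Put $a=f\,(t')^{1-q}$ for $x_n<0$, and $a=\rho=0$ for $x_n\ge0$. For small $s_0$ we have $|\rho'|\le1$, $\rho t''\le t'$, $t'\ge c\rho^{-\gamma}$ and $f+\rho|\nabla f|\le C\rho^{1-n}$. Hence $a+\rho|\nabla a|\le C\rho^{\alpha'}$, and $a\in C^{0,\alpha}(\overline\Omega)$ by \eqref{eq:hol}. The field
\[
\cA=\cA_{p,V_1}+a\,\cA_{q,V_2}
\]
satisfies \eqref{eq:A}. Since $u=t(x_n)$ on the open set $\{a>0\}$, the flux of $u$ is $\cA_{p,V_1}(x,\nabla u)+\Phi$. In the flux of $\min\{u,k\}$, the field $\Phi$ is replaced by $\chi_{\{t<k\}}\Phi$. So these truncations are supersolutions for $\cA$. By Proposition~\ref{prop:char}, $u$ is $\cA$-superharmonic. It has integrable flux and Riesz measure $\mu=\mu_1+\nu$.

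\emph{Failure of the chain rule.} Let $h\ge0$ and $\varphi\ge0$ be as in \eqref{eq:ren}, with $h(\infty)=0$. Integration along the curves gives $\int\Phi\cdot\nabla(h(u)\varphi)=0$. So the left side of \eqref{eq:ren} equals $\int h(u)\varphi\,d\mu_1$.

Sets of $C_G$-capacity zero have $p$-capacity zero, and such sets are null both for $\nu$ and for $\mu_1\lfloor_{\{u<\infty\}}$. So the right side of \eqref{eq:ren} equals $\int h(u)\varphi\,d(\mu_1+\nu)$. The set $\{u=\infty\}$ has $p$-capacity zero, hence $u<\infty$ $\nu$-a.e. The two sides therefore differ for suitable $h$ and $\varphi$, and (ii) fails. This completes the proof of Theorem~\ref{thm:dp}.

\subsection{A superharmonic function that is infinite on a hyperplane}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $\Omega=(-s_0,s_0)\times(-1,1)^{n-1}$ with $s_0$ small, and write $s=|x_1|$. Put $\kappa(s)=(2+\sin(1/s))/s$, and let $y(s)>0$ solve $y-1/y=\kappa'$. Set
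\[
V(s)=\exp\int_s^1y,\qquad b=e^\kappa/y,\qquad v=V(s)\cos x_2,\qquad u=v^{1/(p-1)}.
\]
Then $bV'=-e^\kappa V$ and $(bV')'=bV$. So $F=b\nabla v$ is divergence free for $s>0$. Since $y\ge(\kappa')_+$, we have $V\ge\exp(c/s^2)$ for small $s$. On the other hand $e^{1/s}\le e^\kappa\le e^{3/s}$.

Let $\zeta=(y^2+\tan^2x_2)^{1/2}$. The functions $\kappa$, $y^{\pm1}$, $\zeta^{\pm1}$ and all their derivatives are bounded by powers of $1/s$. Moreover,
\[
|\nabla u|=\frac{u\zeta}{p-1},\qquad\frac{|F|}{|\nabla u|^{p-1}}=(p-1)^{p-1}b\,\zeta^{2-p}>1\quad\text{for }0<s\le s_0 .
\]
Define $a=(|F|\,|\nabla u|^{1-p}-1)|\nabla u|^{p-q}>0$. This function and each of its derivatives are $O(s^{-C}e^{3/s-c/s^2})$. So $a$ extends smoothly by zero to $\{x_1=0\}$. By construction $\cA_0(x,\nabla u)=F$ for $s>0$.

Set $u=\infty$ on $\{x_1=0\}$. Then $u$ is lower semicontinuous. If $h$ is a comparison function in $U$, then $(h-u-\varepsilon)_+$ has compact support in $U\cap\{a>0\}$. There both $h$ and $u$ are solutions in $W^{1,q}_{\rm loc}$, and testing gives $h\le u$. So $u$ is $\cA_0$-superharmonic. Finally, $|F|\ge V\cos x_2$ is not integrable near any point of $\{x_1=0\}$.
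\end{proof}

\end{document}
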